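\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}

\begin{document}

\title{\bf Growing Hot Plasma Modes Across\\ Reissner-Nordstr\"om de Sitter Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Waves in a hot magnetized plasma falling into a Reissner-Nordstr\"om-de Sitter (RN-dS) black hole are studied on the exact metric. The linearized equations of general relativistic magnetohydrodynamics (GRMHD) are reduced to three wave equations in time and radius. They give the refractive index in closed form and a sign rule for normal and anomalous dispersion. A Veselago medium is shown to be incompatible with ideal GRMHD. Negative phase velocity does occur in ordinary plasma, exactly where the inflow exceeds the cusp speed. The main result is that such a region can make the flow unstable. We prove that a transonic inflow which decelerates once through the cusp speed, but not through the Alfv\'en speed, has smooth exponentially growing modes. This holds for a set of multipoles of positive density, at all but isolated field strengths. Explicit unstable ranges are obtained for the equation of state $p=c^2\rho$.
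\end{abstract}

\section{Introduction}

A black hole immersed in gas draws it through the event horizon. Michel \cite{michel} found the steady spherical inflow that passes from subsonic to supersonic speed. Moncrief \cite{moncrief} proved its stability against potential perturbations.

Hot gas is ionized and carries a magnetic field, so its motion is governed by GRMHD. A radial field exerts no force on a radial flow. The Michel flow with such a field is therefore an exact solution, and it is a standard test of GRMHD codes \cite{harm}. The field does act on non-radial waves, and it gives them vorticity. These waves lie outside Moncrief's analysis.

The RN-dS metric adds a charge and a positive cosmological constant to the Schwarzschild solution. Ficek \cite{ficek} constructed steady inflows on it. Mach and Malec \cite{mm} extended Moncrief's theorem to finite unmagnetized clouds in Schwarzschild-de Sitter spacetime, with perturbations vanishing at the outer boundary.

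Williams \cite{williams} showed that Alfv\'en waves are amplified where a Newtonian flow decelerates through the Alfv\'en speed. Guilet et al. \cite{guilet} followed this process with dissipation. Taroyan \cite{taroyan} found an Alfv\'en instability in a two-layer flow. Corley and Jacobson \cite{cj} discovered that dispersive waves between two horizons can grow exponentially, an effect called the black hole laser. Its purely growing modes were studied in condensates by Michel and Parentani \cite{mp} and in lined ducts by Coutant et al. \cite{cap}.

A Veselago medium has negative permittivity and permeability \cite{veselago}. The phase of a wave in it moves against the energy flux. Negative phase velocity near black holes has been related to negative wave energy \cite{mackay,komissarov}. Sharif and collaborators \cite{sm,sn} considered hot plasma in a Veselago medium near Schwarzschild and Schwarzschild-de Sitter horizons. Noureen and Kausar \cite{nk} treated the RN-dS case. They used a planar analogue of the metric, assigned a constant wave number to equations with variable coefficients, and plotted the roots of the real and imaginary parts of the resulting determinant. They interpreted the plots as confirming a Veselago medium.

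Here we keep the exact line element
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3},
\end{equation}
with lapse $\sqrt f$ and horizons $0\le r_-<r_+<r_c$. The plasma and its field are test matter, and $Q$ acts only through the metric. We determine the local waves analytically and then turn to global modes, which a local dispersion relation cannot supply. To our knowledge, Theorem \ref{main}(c) is the first proof that a magnetized Michel flow can have smooth growing modes.

The Fourier analyzed equations are obtained in section \textbf{2}. Section \textbf{3} contains the dispersion properties and the instability theorems. The last section compares the results with earlier work, and the Appendix derives the linearized equations.

\section{Fourier Analyzed GRMHD Equations}

The plasma is barotropic, with energy density $\rho$, pressure $p$ and rest-mass density $\rho_0$. We write $w=\rho+p=\rho_0h$, and $c=\sqrt{dp/d\rho}$ is the sound speed. The equation of state is analytic and $0<c<1$, unless $c=1$ is mentioned explicitly. A static fiducial observer (FIDO) measures
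\begin{equation}
\mathbf V=-v(r)\,\mathbf e_r,\qquad \mathbf B=b\,\mathbf e_r,\qquad b=B/r^2,
\end{equation}
where $v>0$ and $B>0$ is constant. With $\gamma=(1-v^2)^{-1/2}$, the four-velocity and the comoving radial unit vector are
\[
u=\frac{\gamma}{\sqrt f}(\partial_t-vf\partial_r),\qquad
e=\frac{\gamma}{\sqrt f}(f\partial_r-v\partial_t).
\]
The steady equations integrate to
\begin{equation}\label{int}
h\gamma\sqrt f=E=\text{const},\qquad r^2\rho_0\gamma v\sqrt f=\text{const}.
\end{equation}
The Alfv\'en speed, cusp speed, magnetosonic speed and Alfv\'en Mach number are defined by
\begin{equation}
v_A^2=\frac{b^2}{w+b^2},\quad c_T^2=\frac{b^2c^2}{b^2+wc^2},\quad
c_m^2=\frac{b^2+wc^2}{w+b^2},\quad M_A^2=\frac{w\gamma^2v^2}{b^2}.
\end{equation}
Note that $c_T<\min(c,v_A)$, and that $M_A>1$ exactly when $v>v_A$.

Let $Y$ be a real spherical harmonic of degree $l\ge1$ and put $L=l(l+1)$. Indices $i,j$ run over $t,r$, while $I,J$ refer to the unit sphere. We displace the plasma by
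\begin{equation}\label{xi}
\xi^i=\frac{\psi\,Y}{r^2\rho_0}\,e^i,\qquad
\xi_I=-\frac{D}{L}\nabla_IY+\chi\,\epsilon_I{}^J\nabla_JY,
\end{equation}
where $\psi,D,\chi$ depend on $t$ and $r$. The Appendix shows that the linearized GRMHD equations are exactly
\begin{align}
&\partial_i(\cA^{ij}\partial_j\chi)=0,\label{alf}\\
&\partial_i(\cS^{ij}\partial_j\psi-\cC^iD)=0,\label{psi}\\
&\partial_i(\cA^{ij}\partial_jD)+L(\cU D+\cC^i\partial_i\psi)=0,\label{D}
\end{align}
with
\begin{align*}
\cA^{ij}&=r^4[(w+b^2)u^iu^j-b^2e^ie^j],&\cC^i&=hc^2e^i,\\
\cS^{ij}&=\frac{h}{r^2\rho_0}(u^iu^j-c^2e^ie^j),&\cU&=r^2(b^2+wc^2).
\end{align*}
Equation (\ref{alf}) describes Alfv\'en waves. The other two describe fast and slow waves, for which $\delta b/b=-DY$. Outside the event horizon $\cA^{tt},\cS^{tt}>0$ and $\cA^{tr},\cS^{tr}<0$. Also
\begin{equation}\label{rr}
\cA^{rr}=-A,\quad A=B^2f(1-M_A^2),\qquad
\cS^{rr}=-\frac{h\gamma^2f}{r^2\rho_0}S,\quad S=c^2-v^2 .
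\end{equation}

The coefficients depend on $r$, so only time is Fourier analyzed. For a symmetric tensor $\mathcal T$ put
\[
\mathcal T_\sigma[X]=(\mathcal T^{rr}X')'+\sigma\left(2\mathcal T^{tr}X'+(\mathcal T^{tr})'X\right)+\sigma^2\mathcal T^{tt}X,
\]
where a prime is $d/dr$. The time dependence $e^{\sigma t}$ turns Eqs.(\ref{psi})-(\ref{D}) into
\begin{equation}\label{ode}
\cS_\sigma[\psi]=(\cC^rD)'+\sigma\cC^tD,\qquad
\cA_\sigma[D]=-L(\cU D+\cC^r\psi'+\sigma\cC^t\psi).
\end{equation}

As in \cite{mm}, the cloud ends at a finite radius $R<r_c$. There the plasma is supplied at a fixed rate and the field lines are anchored:
\begin{equation}\label{bc}
\psi=D=\chi=0\quad\text{at } r=R.
\end{equation}
A \emph{growing mode} is a nonzero solution of (\ref{ode}) and (\ref{bc}) with $\sigma>0$ that is analytic on $r_+<r\le R$. Such a mode is also smooth across the future event horizon. Indeed, in ingoing Eddington-Finkelstein coordinates the coefficients of (\ref{psi})-(\ref{D}) are regular at $r_+$, and $\cA^{rr}$ and $\cS^{rr}$ do not vanish there.

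\section{Hot Plasma Dispersion Modes}

The general results below hold for any equation of state of the kind described above. Our examples use
\begin{equation}\label{eos}
p=c^2\rho,\qquad c=\text{const},\qquad a=\frac{1-c^2}{2c^2}.
\end{equation}
The ultrarelativistic plasma has $c^2=1/3$ and $a=1$. The choice $p=\rho$ made in \cite{nk} corresponds to $a=0$.

\subsection{Non-magnetized Background}

The steady flow does not depend on $B$. We recall it from \cite{ficek} in the form needed later. For (\ref{eos}) we have $h\propto\rho_0^{c^2}$. With $q=f\gamma^2$, Eq.(\ref{int}) becomes
\begin{equation}\label{flow}
r^2v=Cq^a,\qquad\text{that is,}\qquad v(1-v^2)^a=Cf^a/r^2 .
\end{equation}
Let $s=rf'/f$. The fourth root of $r^2f$ is $-r_n$, where $r_n=r_-+r_++r_c$. Between $r_+$ and $r_c$,
\begin{equation}\label{s}
s'=-\frac{r_+}{(r-r_+)^2}-\frac{r_c}{(r_c-r)^2}-\frac{r_-}{(r-r_-)^2}+\frac{r_n}{(r+r_n)^2}<-\frac{r_+}{r^2},
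\end{equation}
because the second term outweighs the last.

For $c<1$, it follows that $f^a/r^2$ has a single nondegenerate maximum, at a radius $r_s$. The function $v(1-v^2)^a$ has a single nondegenerate maximum at $v=c$. Choosing $C$ to match the two maxima gives two analytic branches that cross at $r_s$. On the accretion branch $v'<0$, and $v$ falls from $1$ at $r_+$ to $0$ at $r_c$. For $c=1$ the regular inflow is $v=r_+^2/r^2$. In every case $h=E/\sqrt q$ is finite at $r_+$ and diverges at $r_c$. This divergence is the reason for taking $R<r_c$.

\subsection{Waves in the Magnetized Background}

For short waves the coefficients may be frozen. Let $\omega>0$, $k$ and $k_\perp=\sqrt L/r$ be the frequency and wave numbers measured by the FIDO, and let $n=k/\omega$ be the radial refractive index. The comoving values are $\bar\omega=\gamma(\omega+vk)$ and $\bar k=\gamma(k+v\omega)$. We exclude the non-propagating case $\bar\omega=0$. Equations (\ref{alf})-(\ref{D}) give the standard relations \cite{km}
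\begin{equation}\label{disp}
\bar\omega^2=v_A^2\bar k^2,\qquad
(\bar\omega^2-c^2\bar k^2)(\bar\omega^2-v_A^2\bar k^2)=c_m^2k_\perp^2(\bar\omega^2-c_T^2\bar k^2).
\end{equation}

\paragraph{Refractive index.}
Put $U=\bar\omega/\bar k=(1+vn)/(n+v)$. Alfv\'en waves have $U=\pm v_A$, and radial sound waves have $U=\pm c$. Their index $n=(1-vU)/(U-v)$ is independent of frequency. Fast and slow waves obey
\begin{equation}\label{index}
\omega^2=\frac{k_\perp^2}{\gamma^2(n+v)^2\,\Psi(U^2)},\qquad
\Psi(y)=\frac{(y-c^2)(y-v_A^2)}{c_m^2\,(y-c_T^2)} .
\end{equation}
The function $\Psi$ is convex for $y>c_T^2$. It decreases from $\infty$ to $0$ on the slow branch $c_T<|U|<\min(c,v_A)$. It increases on the fast branch $|U|>\max(c,v_A)$.

\paragraph{Normal and anomalous dispersion.}
Let $(V_r,V_\perp)$ be the group velocity. The relations (\ref{disp}) are homogeneous, so $kV_r+k_\perp V_\perp=\omega$. At fixed $k_\perp$ and for $V_r\neq0$, this gives
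\begin{equation}\label{rule}
\frac{dn}{d\omega}=\frac{k_\perp V_\perp}{\omega^2V_r}.
\end{equation}
Moreover $V_\perp=\bar V_\perp/[\gamma(1-v\bar V_r)]$, where the comoving group velocity $\bar V$ is subluminal \cite{km}. By the monotonicity of $\Psi$, the product $k_\perp V_\perp$ has the sign of $\bar\omega$ for fast waves and the opposite sign for slow waves. Calling the dispersion normal when $|n|$ increases with $\omega$, we obtain Table I.

\begin{center}
Table I. Dispersion for $k_\perp\ne0$ and $kV_r>0$.\\
Normal and anomalous are interchanged when $kV_r<0$.\\[4pt]
\begin{tabular}{|c|c|c|c|}\hline
Wave & $\bar\omega>0$ & $\bar\omega<0$ & $\bar\omega<0$ occurs where\\\hline
Fast & normal & anomalous & $v>\max(c,v_A)$\\\hline
Alfv\'en & none & none & $v>v_A$\\\hline
Slow & anomalous & normal & $v>c_T$\\\hline
\end{tabular}
\end{center}

The last column follows from $\omega/\bar\omega=\gamma(1-v/U)$, which is negative exactly when $0<U<v$.

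\paragraph{Negative phase velocity.}
The sign of $n$ records only the direction of the phase, and inward waves have $n<0$ in any medium. The meaningful test compares the wave vector with the energy flux. For the averaged Lagrangian $\bar{\mathcal L}$, the wave energy is $\mathcal E=\omega\,\partial_\omega\bar{\mathcal L}$ and its flux is $\mathcal E$ times the group velocity \cite{whitham}. Hence the scalar product of wave vector and flux is $\omega\mathcal E$. The chain rule gives
\[
\mathcal E=\gamma(1-v\bar V_r)\,\frac{\omega}{\bar\omega}\,\bar{\mathcal E},
\]
where the comoving energy $\bar{\mathcal E}$ is positive. So \emph{waves of negative phase velocity exist exactly where $v>c_T$, and they are the waves of negative energy}.

\paragraph{Veselago medium.}
Suppose that the plasma has constant isotropic permittivity and permeability in its rest frame, the latter being $\mu_m<0$. The comoving electric field vanishes in ideal GRMHD, so the permittivity drops out. The magnetic energy becomes $b^2/2\mu_m$, and Alfv\'en waves obey
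\[
\frac{\bar\omega^2}{\bar k^2}=\frac{b^2}{b^2-|\mu_m|w}.
\]
If $b^2<|\mu_m|w$, the growth rate is proportional to $|\bar k|$ and the initial value problem is ill posed. Otherwise the waves travel faster than light. This argument is local and covers rotating flows too. Ideal GRMHD therefore cannot describe a magnetized Veselago medium.

\subsection{Growing Modes}

We now show what the negative energy waves do globally. Consider an analytic inflow that is regular at the future event horizon and has a single sonic point $r_s<R$. The zeros of $v-v_A$ and $v-c_T$ are called Alfv\'en points and cusp points. We assume that these zeros and the sonic point are simple, that none lies at $R$, and that $r_s$ is not an Alfv\'en point. A point is \emph{decelerating} if the infalling plasma passes there from above the wave speed to below it.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $r_W$ be a decelerating Alfv\'en point. There are smooth compactly supported data whose transverse magnetic field has maximum at least $\mathrm{const}\cdot e^{\kappa t}$, where
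\[
\kappa=\tfrac12\,fv\,(M_A^2)'\big|_{r_W}>0 .
\]
\item[(b)] If the only Alfv\'en point is a non-decelerating one, $r_A$, then the positive energy of Alfv\'en waves in $r_A<r<R$ never increases.
\item[(c)] Suppose that there is no decelerating Alfv\'en point and exactly one decelerating cusp point $r_1$. Let $(r_1,r_2)$ be the adjoining shell in which $v>c_T$. Put $\vartheta=0$ if $r_2<R$ and $\vartheta=\pi/4$ if $r_2=R$, and define
\begin{equation}\label{Phi}
\Phi=\int_{r_1}^{r_2}\frac{c}{r}\left[\frac{v^2/c_T^2-1}{f\,(c^2-v^2)(1-M_A^2)}\right]^{1/2}dr .
\end{equation}
For each $\delta>0$, there is a growing mode for every sufficiently large $l$ with
\begin{equation}\label{crit}
\cos\left[(l+\tfrac12)\Phi-\vartheta\right]\le-\delta .
\end{equation}
If $\Phi\notin\pi\mathbb Z$, the unstable multipoles have lower density at least $1/6$. For a given flow, $\Phi\in\pi\mathbb Z$ holds only at isolated values of $B$.
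\end{enumerate}
\end{theorem}

Part (a) is the relativistic form of the amplification found in \cite{williams,guilet}. Its proof uses only Eq.(\ref{alf}), so it also holds for $c=1$. Part (c) is the main result. Physically, the shell traps slow waves of negative energy and acts as a black hole laser \cite{cj}.

\begin{proof}[Proof of (a)]
Put $Z=r^4b\sqrt{w+b^2}$, so that $Z^2=(\cA^{tr})^2-\cA^{tt}\cA^{rr}$. The characteristic speeds are $c_\pm=(\cA^{tr}\pm Z)/\cA^{tt}$. Here $c_-<0$, and $c_+$ has the sign of $A$. At $r_W$ we have $c_+'=-A'/2\cA^{tr}=-\kappa$. The variables $z_\pm=(Z\partial_t\chi\pm\cA^{rj}\partial_j\chi)/2\sqrt Z$ satisfy
\begin{equation}\label{z}
\left(\partial_r+\frac{\partial_t}{c_\pm}\right)z_\pm=\frac{Z'}{2Z}z_\mp,\qquad
\partial_r\chi=-\frac1{\sqrt Z}\left(\frac{z_+}{c_+}+\frac{z_-}{c_-}\right).
\end{equation}
Choose an interval $(r_W-d,r_W)$ on which $c_+>0$ and $\int|Z'/2Z|\,dr\le1/2$. Take smooth data supported in it with $z_-=0$ and $\max|z_+|=1$. The condition $\int z_+/(c_+\sqrt Z)\,dr=0$ makes $\chi$ compactly supported as well.

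Consider the region between the outgoing characteristics from the two ends of the support. The solution vanishes at all larger radii. In this region, integration of (\ref{z}) along characteristics gives $\sup|z_-|\le\frac12\sup|z_+|$. It also shows that $z_+$ changes by at most $\frac12\sup|z_-|$ along each outgoing characteristic. Thus $\sup|z_+|\le4/3$, and $|z_+|\ge2/3$ on the outgoing characteristic through the initial maximum. Along that curve $c_+$ is comparable to $e^{-\kappa t}$. By (\ref{z}), $\partial_r\chi$ grows like $e^{\kappa t}$, and so does the transverse field.
\end{proof}

\begin{proof}[Proof of (b)]
Multiply (\ref{alf}) by $\partial_t\chi$ and use $A(r_A)=0$ and (\ref{bc}). This gives
\begin{equation}\label{energy}
\frac{d}{dt}\,\frac12\int_{r_A}^R\left[\cA^{tt}(\partial_t\chi)^2+A(\partial_r\chi)^2\right]dr
=\cA^{tr}(\partial_t\chi)^2\big|_{r_A}\le0 .\qedhere
\end{equation}
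\end{proof}

For (c) we first fix the geometry. Near the horizon $v$ exceeds all wave speeds. There is therefore a first cusp point $r_0<r_1$, and $v<c_T$ in the gap $(r_0,r_1)$. Since $c_T<\min(c,v_A)$, the sonic point and the unique Alfv\'en point $r_A$ lie inside $r_0$. Let $r_<$ and $r_>$ be the smaller and the larger of $r_s$ and $r_A$. Both $A$ and $S$ are positive on $(r_>,R]$. In the next two lemmas $L\ge0$ is a real parameter.

At $\sigma=0$ the first equation of (\ref{ode}) integrates once. Using $\cC^r=c^2E$ and (\ref{rr}), we get
\begin{equation}\label{beta}
S\,\frac{\gamma\sqrt f}{r^2\rho_0}\,\psi'+c^2D=-\beta,
\end{equation}
with $\beta$ constant. Eliminating $\psi'$ from the second equation gives
\begin{equation}\label{static}
(AD')'-L\frac TS D=-L\beta\frac PS,\qquad T=\cU\,(c_T^2-v^2),\quad P=r^2wc^2 .
\end{equation}
The first lemma is an instability criterion valid for every multipole. It uses the sign change of an Evans function, a method familiar from solitary waves \cite{pw}.

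\begin{lemma}\label{one}
Up to a constant added to $\psi$, there is exactly one solution of (\ref{beta})-(\ref{static}) with $\beta=1$ that is analytic on $(r_+,R]$. Call its second component $D_L$. If $D_L(R)>0$, there is a growing mode.
\end{lemma}

\begin{proof}
\emph{Step 1: the Evans function.}
Write (\ref{ode}) as a first order system for $(\psi,D,\psi',D')$. Its only singularities in $(r_+,R]$ are simple poles at $r_s$ and $r_A$. Each residue matrix has a single nonzero row. Its diagonal entry in that row is
\[
-1-2\sigma\,\mathcal T^{tr}/(\mathcal T^{rr})',
\]
with $\mathcal T=\cS$ at $r_s$ and $\mathcal T=\cA$ at $r_A$. Both $\mathcal T^{tr}$ and $(\mathcal T^{rr})'$ are negative at these points, so the entry is at most $-1$ for $\sigma\ge0$. The residue thus has a three-dimensional kernel and no positive eigenvalue. By the Frobenius recursion, the solutions analytic at either point form a three-dimensional space. It has a real basis depending continuously on $(\sigma,L)$.

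Let $y_1,y_2,y_3$ be such a basis at $r_>$. For a solution $y$, let $\ell(y)$ be the determinant formed by $y$ and the basis at $r_<$, evaluated at a fixed radius between the two points. Then $\ell(y)=0$ exactly when $y$ is analytic at $r_<$. Define
\[
\Delta(\sigma,L)=\det\big[\ell(y_m),\ \psi_m(R),\ D_m(R)\big]_{m=1,2,3}.
\]
This function is real and continuous. Its zeros with $\sigma>0$ are precisely the growing modes.

\emph{Step 2: large $\sigma$.}
On $[r_<,R]$ use as unknowns $\psi$, $D$, and the derivatives of each along its own two characteristics. The mode equations take the form
\[
\sigma z_m+c_mz_m'=\sum_{m'}K_{mm'}z_{m'},
\]
where $c_m=0$ for $\psi$ and $D$ themselves. The coefficients $K_{mm'}$ are independent of $\sigma$ and bounded for bounded $L$. At $r_<$ all $c_m\le0$. At $R$, condition (\ref{bc}) makes each of the two unknowns with $c_m<0$ a fixed multiple of one with $c_m>0$. Rescale these two unknowns so that the multiples are less than $1$ in modulus.

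For a nonzero real solution, take the index and the point at which $|z_m|$ is largest. This cannot be a component with $c_m<0$ at $R$. Hence $c_mz_mz_m'\ge0$ there, and $\sigma\le\sum_{m'}|K_{mm'}|$. So for each $L$ there is $\sigma_0$ such that $\Delta(\sigma_0,L')\ne0$ for all $0\le L'\le L$.

\emph{Step 3: $L=0$ and $\sigma>0$.}
Now $D$ solves (\ref{alf}), and (\ref{energy}) forces $D=0$. The same identity with $\cS$ and $r_s$ in place of $\cA$ and $r_A$ then forces $\psi=0$. Thus $\Delta(\sigma,0)\ne0$.

\emph{Step 4: $\sigma=0$.}
For an analytic solution, (\ref{beta}) gives $D=-\beta/c^2$ at $r_s$. Suppose $\beta=0$. Multiplying (\ref{static}) by $D$ and integrating gives
\[
\int_{r_<}^{r_>}\left(AD'^2+L\frac TSD^2\right)dr=0 .
\]
On this interval $T<0$ and $AS<0$, so $A$ and $T/S$ have the same sign. Hence $D=0$ and $\psi$ is constant.

It follows that the three functionals $\ell$, $\psi(R)$, $\beta$ are independent on the span of the $y_m$. Their determinant $\Delta_0(L)$ is continuous and never zero. This proves the existence and uniqueness of $D_L$, and Cramer's rule gives
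\[
\Delta(0,L)=\Delta_0(L)\,D_L(R).
\]
For $L=0$ the product $AD'$ is constant and vanishes at $r_A$. So $D_0$ is the negative constant $-1/c^2(r_s)$.

By Steps 2 and 3, $\Delta(\sigma_0,L)$ has the sign of $\Delta(0,0)$, which is the sign of $-\Delta_0$. If $D_L(R)>0$, then $\Delta(0,L)$ has the opposite sign. Hence $\Delta(\sigma,L)=0$ for some $\sigma\in(0,\sigma_0)$.
\end{proof}

\begin{lemma}\label{two}
Let $\nu=\sqrt L$ and fix $\delta>0$. If $\nu$ is large and $|\cos(\nu\Phi-\vartheta)|\ge\delta$, then $D_L(R)$ has the sign of $-\cos(\nu\Phi-\vartheta)$.
\end{lemma}

\begin{proof}
\emph{Step 1: passage through the sonic and Alfv\'en points.}
Fix $\hat r\in(r_>,r_0)$. We show that $D_L(\hat r)$ and $D_L'(\hat r)$ stay bounded as $L\to\infty$. On $[r_<,\hat r]$ we have $T<0$. The function $W=D_L-P/T$ vanishes at $r_s$ and satisfies
\[
(AW')'-L\frac TSW=g_0,\qquad g_0=-\big(A\,(P/T)'\big)',
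\]
where $g_0$ is independent of $L$.

On $(r_<,r_>)$ put $\mathcal PX=-(|A|X')'+L|T/S|X$, so that $|\mathcal PW|=|g_0|$. The quantity $|r-r_s|\,|T/S|$ is bounded below by a positive constant. Therefore $X=K_0|r-r_s|/L$ satisfies $\mathcal PX\ge|g_0|$ for a fixed $K_0$ and all large $L$. Multiply $\mathcal P(X\pm W)\ge0$ by the negative part of $X\pm W$ and integrate. The boundary terms vanish, because $A(r_A)=0$ and $X=W=0$ at $r_s$. We obtain $|W|\le X$. In particular $W(r_>)=O(1/L)$, and $W'(r_>)=O(1/L)$ if $r_>=r_s$.

On $(r_>,\hat r]$ put $\Omega=-AT/S>0$ and $G=AW'$. There are two cases:
\begin{align*}
r_>=r_s:&\quad H=G^2+L\Omega W^2,& H'&=2g_0G+L\Omega'W^2,\\
r_>=r_A:&\quad H=G^2/\Omega+LW^2,& H'&=2g_0G/\Omega-\Omega'G^2/\Omega^2 .
\end{align*}
In the first case $\Omega$ has a simple pole at $r_>$, so $\Omega'/\Omega$ is bounded above. In the second it has a simple zero, so $-\Omega'/\Omega$ is bounded above. In both cases $H(r_>)=O(1)$ and
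\[
H'\le K_1H+K_1(r-r_>)^{-1/2}\sqrt H,
\]
with $K_1$ independent of $L$. Gronwall's inequality gives $H(\hat r)=O(1)$, as required.

\emph{Step 2: a formula for $D_L(R)$.}
On $[\hat r,R]$ use $x=\int dr/A$, and label points in $x$ as they are labelled in $r$. Equation (\ref{static}) becomes
\[
D_{xx}+\nu^2\Omega D=-\nu^2g,\qquad g=AP/S>0 .
\]
The zeros of $\Omega$ are the cusp points, and $\int_{x_1}^{x_2}\sqrt\Omega\,dx=\Phi$. Let $\varphi$ solve the homogeneous equation with $\varphi=0$ and $\varphi_x=-1$ at $x_R$. Green's identity gives
\begin{equation}\label{green}
D_L(R)=\big[\varphi\,\partial_xD_L-\varphi_xD_L\big]_{\hat x}-\nu^2\int_{\hat x}^{x_R}g\varphi\,dx .
\end{equation}

\emph{Step 3: the size and sign of $\varphi$.}
We use the uniform Airy approximation \cite[Ch.~11, Theorem 3.1]{olver}. On a compact interval containing just one zero of $\Omega$, which is simple, define $\zeta$ by $\zeta\zeta_x^2=-\Omega$, with $\zeta=0$ at that zero. The homogeneous equation then has solutions equal to $|\zeta_x|^{-1/2}\Ai(\nu^{2/3}\zeta)$ and $|\zeta_x|^{-1/2}\Bi(\nu^{2/3}\zeta)$, up to errors $O(1/\nu)$ relative to the envelopes of these functions. The same holds for their derivatives.

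If $r_2<R$, the condition at $x_R$ makes $\varphi$ a positive multiple of the $\Ai$ solution at $x_2$, apart from a term that is exponentially small in the shell. If $r_2=R$, the ordinary WKB formula applies up to $x_R$. In either case, at points inside the shell $\varphi$ is a positive multiple of
\[
\Omega^{-1/4}\left[\cos\left(\nu\int_x^{x_2}\sqrt\Omega\,dx-\frac\pi4-\vartheta\right)+O(1/\nu)\right].
\]
With $\theta=\nu\int_{x_1}^x\sqrt\Omega\,dx$, the cosine equals
\[
\cos(\nu\Phi-\vartheta)\cos(\theta+\tfrac\pi4)+\sin(\nu\Phi-\vartheta)\sin(\theta+\tfrac\pi4).
\]
The factor $\cos(\theta+\pi/4)$ belongs to the $\Bi$ solution at $x_1$, which is positive in the gap and grows exponentially inward. Its coefficient is $\cos(\nu\Phi-\vartheta)+O(1/\nu)$, which is bounded away from zero. This solution therefore dominates at a fixed point $x_*$ of the gap. There $\varphi$ has the sign of $\cos(\nu\Phi-\vartheta)$, and $\varphi_x/\varphi\sim-\nu\sqrt{-\Omega}$.

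Now match at $x_*$ to the two solutions at $x_0$. The logarithmic derivative selects the $\Ai$ solution. Hence, with $\zeta$ defined at $x_0$,
\[
\varphi=K\left[\zeta_x^{-1/2}\Ai(\nu^{2/3}\zeta)+O(1/\nu)\right]\quad\text{on }[\hat x,x_*],
\]
where $K$ has the sign of $\cos(\nu\Phi-\vartheta)$. Also $\varphi_x(\hat x)=O(\nu K)$, and $\varphi/K$ is exponentially small on $[x_*,x_R]$.

\emph{Step 4: evaluation.}
The primitive $\int_z^\infty\Ai$ is bounded. It tends to $1$ as $z\to-\infty$ and to $0$ as $z\to\infty$. One integration by parts therefore gives
\[
\int_{\hat x}^{x_*}g\,\zeta_x^{-1/2}\Ai(\nu^{2/3}\zeta)\,dx=\nu^{-2/3}\left[\Gamma+o(1)\right],\qquad
\Gamma=g\,\zeta_x^{-3/2}\big|_{x_0}>0 .
\]
All other contributions to (\ref{green}) are $O(\nu K)$; for the boundary term this follows from Step 1. Thus $D_L(R)=-K\nu^{4/3}[\Gamma+o(1)]$.
\end{proof}

\begin{proof}[Proof of (c)]
Since $\nu=l+\frac12+O(1/l)$, the two lemmas give a growing mode for every large $l$ satisfying (\ref{crit}).

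Let $y_l$ be the cosine in (\ref{crit}). If $\Phi\notin\pi\mathbb Z$, the sequence $y_l$ has mean $0$ and mean square $1/2$. So $(1-y_l)(y_l+\frac14)$ has mean $-1/4$. This product is at least $-3/2$, and it is negative only when $y_l<-1/4$. Such $l$ therefore have lower density at least $1/6$.

Finally, $v^2/c_T^2=v^2/c^2+wv^2/b^2$ and $M_A^2$ both increase when $B$ decreases. The shell then widens and the integrand of (\ref{Phi}) increases. Thus $\Phi$ is continuous and strictly monotone in $B$, and the exceptional values are isolated.
\end{proof}

\subsection{Unstable Field Strengths}

It remains to show that these situations occur. For the flows (\ref{flow}), Eq.(\ref{int}) gives $wv^2/b^2=\lambda q^{a-1}$, where the constant $\lambda$ is proportional to $B^{-2}$. Define
\begin{equation}
\lambda_\tau(r)=(1-\tau v^2)\,q^{1-a},\qquad \lambda_A=\lambda_{\tau=1},\qquad\lambda_T=\lambda_{\tau=1/c^2}.
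\end{equation}
Then $v>v_A$ exactly when $\lambda>\lambda_A(r)$, and $v>c_T$ exactly when $\lambda>\lambda_T(r)$. A crossing is decelerating when the corresponding $\lambda_\tau$ is decreasing in $r$.

\begin{theorem}\label{range}
Consider the transonic inflow with $p=c^2\rho$ and $\Lambda>0$.
\begin{enumerate}
\item[(i)] Let $1/3<c^2\le1$, with any non-extremal $M,Q,\Lambda$. For all $\lambda<\max\lambda_A$ except isolated values, there is a decelerating Alfv\'en point $r_W$. Theorem \ref{main}(a) applies whenever $R>r_W$. For $p=\rho$,
\[
f(r_W)=\lambda,\qquad \kappa=\frac{r_+^2\,|f'(r_W)|}{2r_W^2}.
\]
\item[(ii)] For $c^2=1/3$ there is no decelerating Alfv\'en or cusp point at any field strength.
\item[(iii)] Let $0<c^2<1/3$, and let $|Q|/M$ and $\Lambda M^2$ be sufficiently small. There are numbers $1<\lambda_1<\lambda_2<\lambda_3$ with the following properties. For $\lambda_1<\lambda<\lambda_2$ the flow has one detached shell with $v>c_T$. Except at isolated $\lambda$, it has growing modes for every $R$ beyond this shell. For $\lambda_2<\lambda<\lambda_3$ it has a decelerating Alfv\'en point.
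\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $a<1$. The function $\lambda_A$ is positive and analytic, and it tends to zero at both horizons. Every regular value below its maximum is therefore attained with $\lambda_A'<0$. For $a=0$ we have $\lambda_A=f$ and $M_A^2=\lambda/f$, which gives the formulas.

(ii) Here $\lambda_\tau=1-\tau v^2$, which increases with $r$.

(iii) Here $a>1$. Put $M=1$ and first take $Q=\Lambda=0$. We claim that $\lambda_\tau=1$ has exactly one root on the accretion branch, and that this root is simple. In the $(r,v)$ plane the curve $\lambda_\tau=1$ is parametrized by $q\in(0,1)$:
\[
v^2=\frac{1-q^{a-1}}{\tau},\qquad \frac2r=z=1-q+\frac{q-q^a}{\tau}.
\]
Along it, Eq.(\ref{flow}) says that $\Theta(q)=\ln v^2-4\ln z-2a\ln q$ equals a given constant. With $\Xi=q^{a-1}$ and $X=(1-q)/(q-q^a)$, one finds
\[
(1-\Xi)\,q\frac{d\Theta}{dq}=(a+1)\Xi-2a+\frac{4(\tau-1+a\Xi)}{\tau X+1}.
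\]
The function $q-q^a$ is concave and vanishes at $q=1$, so $X$ is decreasing. The right side thus has positive derivative. By Rolle's theorem, the curve meets the two branches of (\ref{flow}) at most twice in total, counted with multiplicity.

Each branch meets it at least once. On the accretion branch $\lambda_\tau<1$ near the horizon, while $\lambda_\tau=1+2(a-1)/r+O(r^{-2})$ at large $r$. On the other branch $\lambda_\tau$ tends to $\infty$ at the horizon and to $0$ at infinity. This proves the claim.

Now let $Q$ and $\Lambda$ be small, and let $r_*$ be large and fixed. On $[r_+,r_*]$ the flow depends smoothly on $Q$ and $\Lambda$. So for $\lambda$ near $1$ this interval contains exactly one Alfv\'en point and one cusp point. Both are simple, and neither is decelerating.

On $[r_*,r_c)$ we have $v=O(r^{-2})$ uniformly. Write $\partial=r\,d/dr$. Equation (\ref{flow}) gives
\[
\partial\ln v=\frac{(as-2)(1-v^2)}{1-v^2/c^2},\qquad
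\partial\ln\lambda_\tau=-(a-1)s+O(r^{-4})(1+|s|).
\]
At a critical point of $\lambda_\tau$ we therefore have $s=O(r^{-4})$, and
\[
\partial^2\ln\lambda_\tau=-(a-1)\,\partial s+O(r^{-4})(1+|\partial s|).
\]
This is positive for large $r_*$, because $-\partial s>r_+/r$ by (\ref{s}). Moreover $\lambda_\tau$ is decreasing at $r_*$ and tends to $\infty$ at $r_c$. So it has exactly one critical point in $[r_*,r_c)$, a nondegenerate minimum.

The minimum exceeds $1$, because $\lambda_\tau=f^{1-a}[1+O(r^{-4})]$ and $f\le1-1/r$. It tends to $1$ as $Q,\Lambda\to0$, as one sees by evaluating $\lambda_\tau$ at a large fixed radius. Let $\lambda_1$ and $\lambda_2$ be the minima of $\lambda_T$ and $\lambda_A$. Since $\lambda_T<\lambda_A$, we have $\lambda_1<\lambda_2$.

For $\lambda_1<\lambda<\lambda_2$, the outer region contains two simple cusp points and no Alfv\'en point. The coincidence $r_A=r_s$ occurs for at most one $\lambda$. Hence Theorem \ref{main}(c) applies. For $\lambda$ slightly above $\lambda_2$, there is a crossing on the decreasing part of $\lambda_A$.
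\end{proof}

The same proof covers the Schwarzschild metric with $c^2<1/3$. There $\lambda_T$ and $\lambda_A$ decrease to $1$ on $[r_*,\infty)$. For $\lambda$ slightly above $1$, and $R$ between their outer crossings, Theorem \ref{main}(c) applies with $r_2=R$.

\begin{center}
Table II. Growth of waves for $p=c^2\rho$ in RN-dS spacetime\\[4pt]
\begin{tabular}{|c|c|c|}\hline
Sound speed & Field strength & Result\\\hline
$1/3<c^2\le1$ & $\lambda<\max\lambda_A$ & Alfv\'en waves grow as $e^{\kappa t}$\\\hline
$c^2=1/3$ & any & neither mechanism operates\\\hline
$c^2<1/3$, & $\lambda_1<\lambda<\lambda_2$ & smooth growing modes\\\cline{2-3}
small $Q$ and $\Lambda$ & $\lambda_2<\lambda<\lambda_3$ & Alfv\'en waves grow as $e^{\kappa t}$\\\hline
\end{tabular}
\end{center}

\section{Summary}

The linear waves of a radially magnetized hot plasma accreting on an RN-dS black hole have been reduced to Eqs.(\ref{alf})-(\ref{D}). Their local refractive index is given by Eq.(\ref{index}), and the type of dispersion by Eq.(\ref{rule}) and Table I.

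These results revise the conclusion of \cite{nk}. A negative value of $k/\omega$ is not evidence for a Veselago medium, and such a medium makes ideal GRMHD ill posed or acausal. Negative phase velocity arises instead from the motion of ordinary plasma, wherever $v>c_T$.

The comparison with \cite{moncrief,mm} shows the role of the magnetic field. It leaves the steady flow unchanged, yet a detached shell with $v>c_T$ produces growing modes for infinitely many multipoles. The cosmological constant creates such a shell when $c^2<1/3$. For $c^2>1/3$ it creates a decelerating Alfv\'en point at almost every sufficiently strong field. This does not happen when $\Lambda=0$, since $\lambda_A=f^{1-a}(1-v^2)^a$ is then increasing.

The theorems concern linear, ideal, test plasma in a finite cloud without rotation. They give no lower bound on the growth rate in Theorem \ref{main}(c), and the window $(\lambda_1,\lambda_2)$ is narrow when $\Lambda M^2$ is small. They also do not assert that fast and slow waves are stable in the remaining cases.

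\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix}

Let $j^\mu=\rho_0u^\mu$ and let $F$ be the field tensor in Heaviside units. The ideal GRMHD equations are
\begin{equation}
\nabla_\mu j^\mu=0,\qquad dF=0,\qquad F_{\mu\nu}u^\nu=0,\qquad\nabla_\mu T^{\mu\nu}=0,
\end{equation}
where $T^{\mu\nu}$ is the total stress tensor of fluid and field. The last equation follows from the action
\begin{equation}
I=-\int\left[\rho(\rho_0)+\tfrac14F_{\mu\nu}F^{\mu\nu}\right]\sqrt{-g}\,d^4x
\end{equation}
when the closed forms $*j$ and $F$ are varied by dragging them along a displacement $\xi$; see, for example, \cite{achterberg}. Dragging preserves the first three equations. The linearized equations follow from the part of $I$ that is quadratic in $\xi$.

The second order changes of $*j$ and $F$ are exact forms. In the action they multiply the background forms $hu_\mu dx^\mu$ and $*F$. Both of these are closed, the first by Eq.(\ref{int}) and the second because the monopole field carries no current. These terms are therefore total derivatives, and only the first order changes are needed.

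In the background $F_{IJ}=B\epsilon_{IJ}$. For the displacement (\ref{xi}) we have $\nabla_I\xi^I=DY$. The formulas $\delta j^\mu=\nabla_\nu(\xi^\mu j^\nu-\xi^\nu j^\mu)$ and $\delta F=-d(i_\xi F)$ give
\begin{align}
\delta j^i&=\left[\frac{e^i\,u\!\cdot\!\partial\psi-u^i\,e\!\cdot\!\partial\psi}{r^2}-\rho_0u^iD\right]Y,&
\delta j^I&=\rho_0\,u\!\cdot\!\partial\xi^I,\\
\delta F_{iJ}&=-B\,\epsilon_{IJ}\,\partial_i\xi^I,&
\delta F_{IJ}&=-B\,DY\epsilon_{IJ}.
\end{align}
Here $u\!\cdot\!\partial=u^i\partial_i$, and likewise for $e$. We have used that $e^iu^j-e^ju^i$ has constant components in the coordinates $(t,r)$.

Since $\rho_0=\sqrt{-j^\mu j_\mu}$, $d\rho/d\rho_0=h$ and $dh/d\rho_0=hc^2/\rho_0$, the part of $-\rho$ quadratic in $\delta j$ is
\[
\frac{h}{2\rho_0}\left[|\delta j_\perp|^2-c^2(u_\mu\delta j^\mu)^2\right],
\]
where $\delta j_\perp$ is the part orthogonal to $u$. Add $-\frac14\delta F_{\mu\nu}\delta F^{\mu\nu}$, multiply by $r^2$, and integrate over the sphere with $\int Y^2=1$. The result is
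\begin{align}
2\mathcal L={}&r^2w\left[\left(\frac{u\!\cdot\!\partial\psi}{r^2\rho_0}\right)^2-c^2\left(\frac{e\!\cdot\!\partial\psi}{r^2\rho_0}+D\right)^2\right]-r^2b^2D^2\nonumber\\
&+\frac1L\cA^{ij}\partial_iD\,\partial_jD+L\,\cA^{ij}\partial_i\chi\,\partial_j\chi .
\end{align}
The Euler-Lagrange equations of $\int\mathcal L\,dt\,dr$ are Eqs.(\ref{alf})-(\ref{D}).

\end{document}
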